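\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.8]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
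\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Direct Proof of Universality for the Central Extensions\\
of Gauge Algebras and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of the theorem of Janssens and Wockel that the
 canonical central extensions of gauge algebras and gauge groups with
 semi-simple fibres are universal. The class of a cocycle is read off
 from its failure to commute with multiplication by functions. This
 requires neither sheaves nor the known case of trivial bundles. The
 result for groups follows by lifting commutators, without any
 completeness assumption.
\end{abstract}

\section{Setting and Results}\label{sec:setting}

Let $\fK\to M$ be a locally trivial bundle of finite-dimensional
semi-simple real Lie algebras, and let $\fg:=\Gamma_c(\fK)$ be its Lie
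algebra of compactly supported smooth sections. As usual, $M$ is
finite-dimensional and second countable, spaces of compactly supported
sections carry the LF-topology, and topological vector spaces are
Hausdorff.

For a semi-simple Lie algebra $\fk$, let $V(\fk)$ be the quotient of
$\fk\otimes\fk$ by the span of the tensors
\begin{equation}\label{eq:relations}
 x\otimes y-y\otimes x\qquad\text{and}\qquad
 [x,y]\otimes z-x\otimes[y,z].
\end{equation}
The class $\kappa(x,y)$ of $x\otimes y$ is the universal invariant
symmetric bilinear form. The spaces $V(\fK_m)$ form a vector bundle
$\bV\to M$. Fix a Lie connection $\nabla$ on $\fK$, that is, a
connection which acts by derivations of the bracket. The rule
$\dd\kappa(\xi,\eta)=\kappa(\nabla\xi,\eta)+\kappa(\xi,\nabla\eta)$
defines a flat connection on $\bV$, and
\begin{equation*}
 \omega\colon\fg\times\fg\to
 \fz:=\Omega^1_c(M,\bV)/\dd\Gamma_c(\bV),\qquad
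 \omega(\xi,\eta):=[\kappa(\xi,\nabla\eta)]
\end{equation*}
is a continuous $2$-cocycle \cite{NW09,JW13}. We write
$\wh\fg=\fz\oplus_\omega\fg$ for the central extension that it defines.
The first statement to be proved is \cite[Prop.~1.1]{JW13}.

\begin{proposition}\label{prop:algebra}
 For every topological vector space $X$, regarded as a trivial
 $\fg$-module, the map
 \begin{equation*}
  \Hom_{\mathrm{ct}}(\fz,X)\to H^2_{\mathrm{ct}}(\fg,X),\qquad
  \varphi\mapsto[\varphi\circ\omega]
 \end{equation*}
 from continuous linear maps to continuous cohomology is bijective.
\end{proposition}

For the statement about groups, let $M$ be compact and connected, and
let $\fK=L(\cK)$ for a locally trivial bundle $\cK\to M$ of Lie groups.
Its fibre $K$ is assumed to be finite-dimensional, with semi-simple Lie
algebra $\fk$ and finitely generated $\pi_0(K)$. Then
$G:=\Gamma(\cK)_0$ is a Fr\'echet--Lie group with Lie algebra $\fg$, and
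the pointwise exponential map provides a chart at the identity
\cite[App.~A]{NW09}. All Lie groups are modelled on locally convex
spaces, and extensions of Lie groups are required to be smooth principal
bundles.

We recall how the extension in question is constructed. Let $\Pi$ be the
image of the period homomorphism $\per_\omega\colon\pi_2(G)\to\fz$, which
integrates the left invariant $2$-form given by $\omega$ over spheres.
Let $\bD_\cK$ be the holonomy group of $\bV$, i.e.\ the image of
$\pi_1(M)\to\pi_0(\Aut(K))\to\GL(V(\fk))$. If $\bD_\cK$ is finite, then
$\Pi$ is discrete \cite[Cor.~4.18]{NW09}, and the universal cover $\wt G$
has a central extension
\begin{equation}\label{eq:extension}
 \fz/\Pi\to\wh G\to\wt G
\end{equation}
with Lie algebra $\wh\fg$ \cite[Th.~7.9]{Ne02a}. Its connecting map
$\pi_2(\wt G)\to\pi_1(\fz/\Pi)=\Pi$ is $\per_\omega$ up to sign
\cite[Prop.~5.11]{Ne02a}, hence onto. By the homotopy sequence of
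\eqref{eq:extension}, $\wh G$ is therefore connected and simply
connected. Let $p\colon\wh G\to\wt G\to G$ be the composite. Its kernel
$Z$ has identity component $\fz/\Pi$.

\begin{theorem}\label{thm:group}
 Let $\cK\to M$ be as above, with $\bD_\cK$ finite. Then
 $Z\to\wh G\xrightarrow{p}G$ is a central extension, and it is
 universal: for every central extension $A\to H\xrightarrow{r}G$ of Lie
 groups, there is exactly one morphism of Lie groups
 $F\colon\wh G\to H$ with $r\circ F=p$.
\end{theorem}

This is \cite[Th.~1.2]{JW13}, except that $L(A)$ is assumed there to be
Mackey-complete.

For trivial bundles these results go back to Maier \cite{Ma02} and
Maier--Neeb \cite{MN03}, following the algebraic work of Kassel and Loday
\cite{KL82,Ka84}; see also \cite{NWa08,Ey14}. Janssens and Wockel reduce
Proposition~\ref{prop:algebra} to that case. They prove that cocycles
are local, organise the two sides into a sheaf and a separated presheaf,
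and compare these on small open sets by adjoining constant sections and
applying Maier's theorems. The same sheaf argument is used in the recent
paper \cite{JWa26}, and twisted forms in the algebraic setting are
likewise reduced to the untwisted case, by descent \cite{Su10}. The
passage to groups in \cite{JW13} rests on Neeb's Recognition Theorem
\cite[Th.~4.13]{Ne02b}.

None of this is used below. For a cocycle $\psi$ and a function $f$, the
expression $\psi(\xi,f\eta)-\psi(f\xi,\eta)$ is an invariant symmetric
form in $\xi,\eta$ and a derivation in $f$. It therefore equals
$\varphi(\kappa(\xi,\eta)\,df)$ for some $\varphi$, and the Casimir
element supplies a primitive of $\psi-\varphi\circ\omega$.

The individual tools are not new. Taking commutators of a derivation
with scalars, and treating the scalar-linear derivations by Whitehead's
Lemma, is the approach to derivations of twisted forms in
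\cite{Pi10,NP13}. Lemma~\ref{lem:balanced}(a) is a smooth counterpart of
results in \cite{NPPS13}, and the proof of Lemma~\ref{lem:balanced}(b) is
the classical Casimir argument for Whitehead's first lemma.
Lemma~\ref{lem:chain} is a form of the well-known universal property of
smooth $1$-forms (cf.\ \cite{Ma02}). Lifting commutators is standard for
central extensions of abstract groups \cite[\S5]{Mi71}, and
Lemma~\ref{lem:commutators} is a smooth perfectness statement of the kind
studied by Haller and Teichmann \cite{HT03}.

\section{Universality of the Gauge Algebra Cocycle}\label{sec:algebra}

In this section $M$ need not be compact. A linear map from a space of
compactly supported sections to $X$ is continuous as soon as it is
continuous on the sections supported in each compact
set.\footnote{This does not require $X$ to be locally convex. Given a
$0$-neighbourhood $W_0\subseteq X$, choose $0$-neighbourhoods with
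$W_n+W_n\subseteq W_{n-1}$. In the $n$-th step of the LF-space, choose a
convex $0$-neighbourhood $U_n$ that is mapped into $W_n$. Then
$\bigcup_n(U_1+\dots+U_n)$ is a convex $0$-neighbourhood that is mapped
into $W_0$.}
By a partition of unity, the sections $\kappa(\xi,\eta)$ span
$\Gamma_c(\bV)$ and the forms $\kappa(\xi,\eta)\,df$ span
$\Omega^1_c(M,\bV)$, where $\xi,\eta\in\fg$ and $f\in C^\infty(M)$.

Let $k$ be the fibrewise Killing form. Choose a locally finite family of
pairs $e_i,e^i\in\fg$ such that $\sum_ie_i\otimes e^i$ is the Casimir
tensor of $k$ in every fibre. (Multiply $k$-dual local frames by
compactly supported functions whose squares form a partition of unity.)
For $\xi\in\fg$ we then have the pointwise identities
\begin{equation}\label{eq:casimir}
 \xi=\sum_ik(\xi,e_i)e^i,\qquad
 \xi=\sum_i[[\xi,e_i],e^i],\qquad
 \sum_ie_i\otimes[e^i,\xi]=-\sum_i[e_i,\xi]\otimes e^i,
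\end{equation}
in which all sums are finite. The second holds because
$\sum_ik([[\xi,e_i],e^i],\eta)=\tr(\ad\eta\,\ad\xi)=k(\xi,\eta)$, and it
shows that $\fg$ is perfect. The third expresses the invariance of $k$.

\begin{definition}
 For a bilinear map $B$ on $\fg\times\fg$ and $f\in C^\infty(M)$, put
 \begin{equation*}
  B_f(\xi,\eta):=B(\xi,f\eta)-B(f\xi,\eta).
 \end{equation*}
 We call $B$ \emph{balanced} if $B_f=0$ for all $f$.
\end{definition}

Coboundaries are balanced, whereas
\begin{equation}\label{eq:symbol}
 \kappa(\xi,\nabla(f\eta))-\kappa(f\xi,\nabla\eta)
 =\kappa(\xi,\eta)\,df.
\end{equation}
We shall use the cocycle identity in the form
\begin{equation}\label{eq:cocycle}
 B(\xi,[\eta,\zeta])=B([\xi,\eta],\zeta)-B([\xi,\zeta],\eta).
\end{equation}
In this form it also holds for $B(\xi,\eta)=\kappa(\xi,\nabla\eta)$,
before exact forms are divided out, since $\nabla$ is a derivation and
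$\kappa$ is invariant.

\begin{lemma}\label{lem:balanced}
 Let $B\colon\fg\times\fg\to X$ be bilinear and separately continuous.
 \begin{enumerate}
  \item[\rm(a)] If $B$ is symmetric and invariant, i.e.\
   $B([\xi,\eta],\zeta)=B(\xi,[\eta,\zeta])$, then
   $B=\lambda\circ\kappa$ for a unique continuous linear map
   $\lambda\colon\Gamma_c(\bV)\to X$.
  \item[\rm(b)] If $B$ is balanced and satisfies \eqref{eq:cocycle}, then
   $B(\xi,\eta)=\beta([\xi,\eta])$ for the continuous linear map
   $\beta(\zeta):=\sum_iB([\zeta,e_i],e^i)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The map $B$ is balanced in case (a) as well, because $\fg$ is perfect
 and
 \begin{equation*}
  B(f\xi,[\eta,\zeta])=B([f\xi,\eta],\zeta)=B([\xi,f\eta],\zeta)
  =B(\xi,f[\eta,\zeta]).
 \end{equation*}
 In both cases, the first identity in \eqref{eq:casimir} thus gives
 \begin{equation*}
  B(\xi,\eta)=\sum_iB(k(\eta,e_i)\xi,e^i)=T(\xi\otimes\eta),
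 \end{equation*}
 where $T\colon\Gamma_c(\fK\otimes\fK)\to X$ is the continuous linear map
 $T(\tau):=\sum_iB\big((\id\otimes k(\cdot,e_i))\tau,e^i\big)$.

 (a) Let $N$ be the kernel of the bundle map $\fK\otimes\fK\to\bV$. By
 local triviality and a partition of unity, each element of $\Gamma_c(N)$
 is a finite sum of sections \eqref{eq:relations} with $x,y,z\in\fg$. So
 $T$ vanishes on $\Gamma_c(N)$, and we obtain $\lambda$ by composing $T$
 with any bundle splitting $\bV\to\fK\otimes\fK$. It is unique because
 the $\kappa(\xi,\eta)$ span $\Gamma_c(\bV)$.

 (b) We compute
 \begin{align*}
  B(\xi,\eta)=\sum_iB([[\xi,e_i],e^i],\eta)
  &=\sum_i\Big(B([[\xi,e_i],\eta],e^i)+B([\xi,e_i],[e^i,\eta])\Big)\\
  &=\sum_iB\big([[\xi,e_i],\eta]-[\xi,[e_i,\eta]],\,e^i\big)
  =\beta([\xi,\eta]).
 \end{align*}
 The second equality is \eqref{eq:cocycle}. The third follows by applying
 $T\circ(\ad\xi\otimes\id)$ to the last identity of \eqref{eq:casimir},
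 written for $\eta$. The fourth is the Jacobi identity.
\end{proof}

\begin{lemma}\label{lem:chain}
 Let $C^\infty(M)\times\Gamma_c(\bV)\to X$, $(f,v)\mapsto\lambda_f(v)$ be
 bilinear and separately continuous, with
 $\lambda_{fh}(v)=\lambda_f(hv)+\lambda_h(fv)$. Then
 $\lambda_f(v)=\varphi(v\,df)$ for a continuous linear map
 $\varphi\colon\Omega^1_c(M,\bV)\to X$.
\end{lemma}

\begin{proof}
 Embed $M$ as a closed submanifold of $\R^n$. Let $x_j\in C^\infty(M)$ be
 the coordinate functions, and let $Y_j$ be the orthogonal projection of
 $\partial_j$ to $TM$. The Leibniz rule gives
 \begin{equation*}
  \lambda_{P|_M}(v)=\sum_j\lambda_{x_j}\big((\partial_jP)|_M\,v\big)
 \end{equation*}
 for polynomials $P$. Since these are dense in $C^\infty(\R^n)$, the same
 holds for all smooth $P$. By means of a tubular neighbourhood, extend
 $f\in C^\infty(M)$ to a function $P$ whose normal derivatives vanish
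 along $M$. Then $(\partial_jP)|_M=df(Y_j)$, so
 $\varphi(\theta):=\sum_j\lambda_{x_j}(\theta(Y_j))$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
 If $\varphi\circ\omega$ is a coboundary, then it is balanced. By
 \eqref{eq:symbol}, $\varphi$ vanishes on all classes
 $[\kappa(\xi,\eta)\,df]$, so $\varphi=0$. This proves injectivity.

 Now let $\psi\colon\fg\times\fg\to X$ be a continuous cocycle. Since
 $\psi$ is skew-symmetric, $\psi_f$ is symmetric. Subtracting
 \eqref{eq:cocycle} for $(f\xi,\eta,\zeta)$ from \eqref{eq:cocycle} for
 $(\xi,\eta,f\zeta)$ gives
 \begin{equation*}
  \psi_f(\xi,[\eta,\zeta])=\psi_f([\xi,\eta],\zeta).
 \end{equation*}
 Hence $\psi_f=\lambda_f\circ\kappa$ by Lemma~\ref{lem:balanced}(a). By
 its definition, $\psi_f(\xi,\eta)$ is linear and continuous in $f$, and
 \begin{equation*}
  \psi_{fh}(\xi,\eta)=\psi_f(\xi,h\eta)+\psi_h(f\xi,\eta).
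 \end{equation*}
 As the $\kappa(\xi,\eta)$ span $\Gamma_c(\bV)$, Lemma~\ref{lem:chain}
 applies. It yields a continuous linear map $\varphi$ on
 $\Omega^1_c(M,\bV)$ with
 $\psi_f(\xi,\eta)=\varphi(\kappa(\xi,\eta)\,df)$. In view of
 \eqref{eq:symbol}, this says that
 \begin{equation*}
  B(\xi,\eta):=\psi(\xi,\eta)-\varphi(\kappa(\xi,\nabla\eta))
 \end{equation*}
 is balanced. Both terms satisfy \eqref{eq:cocycle}, so
 Lemma~\ref{lem:balanced}(b) gives a continuous $\beta$ with
 \begin{equation}\label{eq:normalform}
  \psi(\xi,\eta)=\varphi(\kappa(\xi,\nabla\eta))+\beta([\xi,\eta]).
 \end{equation}
 Symmetrising in $\xi$ and $\eta$, we find
 $\varphi(\dd\kappa(\xi,\eta))=0$. Thus $\varphi$ descends to $\fz$, and
 $[\psi]=[\varphi\circ\omega]$.
\end{proof}

\section{Universality of the Group Extension}\label{sec:group}

We now work under the hypotheses of Theorem~\ref{thm:group}. For a smooth
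map $u$ into a Lie group, let $\delta u=u^{-1}du$ be its logarithmic
derivative. It satisfies $\delta(uv)=\Ad_v^{-1}\delta u+\delta v$, and on
a connected domain $u$ is determined by $\delta u$ and its value at one
point. Both facts hold for all locally convex Lie groups
\cite[Sect.~II.3]{Ne06}.

The Lie algebra $\wh\fg$ is perfect, because $\fg$ is perfect and
$\fz\subseteq[\wh\fg,\wh\fg]$ by \eqref{eq:symbol}. Two homomorphisms
over $\fg$ from $\wh\fg$ to a central extension of $\fg$ agree on
brackets, so
\begin{equation}\label{eq:unique}
 \text{there is at most one such homomorphism.}
\end{equation}
In particular $\Ad_z=\id$ for $z\in Z$. Since $\wh G$ is connected, $Z$
is central.

For $g,u\in G$, the commutator
$\langle g,u\rangle:=\hat g\hat u\hat g^{-1}\hat u^{-1}\in\wh G$ is
therefore independent of the lifts $\hat g,\hat u$. If $g$ is fixed and
$u$ is a smooth map into $G$, then $\hat u$ can locally be chosen smooth.
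So $\langle g,u\rangle$ is smooth, and the product rule gives
\begin{equation}\label{eq:logder}
 \delta\langle g,u\rangle=\Ad_u(\Ad_g-1)\,\delta\hat u.
\end{equation}
Here $G$ acts on $\wh\fg$ through lifts. As $\Ad_g-1$ vanishes on $\fz$,
we may replace $\delta\hat u$ by any lift of $\delta u$. The same formula
holds for the commutators $\langle g,u\rangle_H$ in any central extension
$H$ of $G$.

\begin{lemma}\label{lem:commutators}
 There are an open identity neighbourhood $W\subseteq\wh G$, finitely
 many $g_j\in G$, and smooth maps $u_j\colon W\to G$ with $u_j(1)=1$,
 such that $w=\prod_j\langle g_j,u_j(w)\rangle$ for all $w\in W$.
\end{lemma}

\begin{proof}
 The value and the covariant derivative of a section at a point can be
 prescribed independently. Since $M$ is compact, there are thus
 $a_1,\dots,a_n\in\fg$ that span every fibre of $\fK$, and for which the
 forms $\theta_j:=\kappa(a_j,\nabla a_j)$ span every fibre of
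 $T^*M\otimes\bV$. As $t\to0$, the bundle maps $\fK^{\oplus n}\to\fK$,
 $(y_j)\mapsto\sum_jt^{-1}(e^{t\ad a_j}-1)y_j$ converge uniformly to the
 surjection $(y_j)\mapsto\sum_j[a_j,y_j]$, so they are surjective for
 small $t>0$. Replace $a_j$ by $ta_j$ and put $g_j:=\exp a_j$. We can
 then choose bundle maps $s_j\colon\fK\to\fK$ with
 $\sum_j(\Ad_{g_j}-1)s_j=\id$.

 Put $\sigma(\xi):=\prod_j\langle g_j,\exp(s_j\xi)\rangle$ for
 $\xi\in\fg$. The map $p\circ\sigma\colon\fg\to G$ composes sections with
 a smooth fibre-preserving map $\fK\to\cK$, which sends the zero section
 to the unit section and has fibre derivative $\id$ there. By the
 finite-dimensional inverse function theorem, this map is a
 diffeomorphism between neighbourhoods of the two sections. Composition
 with its inverse is a smooth local inverse of $p\circ\sigma$. Since $p$
 is a principal bundle and $\Pi$ is discrete, each $w$ near $1$ can
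 therefore be written as
 \begin{equation*}
  w=(z(w)+\Pi)\cdot\sigma(\xi(w)),
 \end{equation*}
 where $z(w)\in\fz$ and $\xi(w)\in\fg$ are smooth in $w$ and vanish at
 $w=1$.

 It remains to treat the central factor. For $f\in C^\infty(M)$, the
 bracket of $(0,a_j)$ and $(0,-fa_j)$ in $\wh\fg$ is the central element
 $\omega(fa_j,a_j)=[f\theta_j]$. Integrating along $\exp(ta_j)$ gives
 $(\Ad_{g_j}-1)(0,-fa_j)=[f\theta_j]$. By \eqref{eq:logder}, the curve
 $t\mapsto\langle g_j,\exp(-tfa_j)\rangle$ has constant logarithmic
 derivative $[f\theta_j]$, whence
 \begin{equation*}
  \langle g_j,\exp(-fa_j)\rangle=[f\theta_j]+\Pi.
 \end{equation*}
 The quotient map $\Omega^1(M,\bV)\to\fz$ has a continuous linear right
 inverse, by the Hodge decomposition
 $\Omega^1(M,\bV)=\dd\Gamma(\bV)\oplus\ker\dd^*$
 \cite[Ch.~IV, \S5]{We80}. Combining it with a splitting of the bundle
 surjection $M\times\R^n\to T^*M\otimes\bV$ given by the $\theta_j$, we
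 get continuous linear maps $f_j\colon\fz\to C^\infty(M)$ with
 $z=\sum_j[f_j(z)\theta_j]$. Then
 $z+\Pi=\prod_j\langle g_j,\exp(-f_j(z)a_j)\rangle$, so $w$ is a product
 of $2n$ commutators of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
 A smooth local section of $r$ identifies $\fh:=L(H)$ with
 $L(A)\oplus_\psi\fg$ for a continuous cocycle $\psi$. By
 \eqref{eq:normalform},
 \begin{equation*}
  \alpha\colon\wh\fg\to\fh,\qquad
  \alpha(z,\xi):=(\varphi(z)+\beta(\xi),\xi)
 \end{equation*}
 is a continuous homomorphism over $\fg$. It is $G$-equivariant, by
 \eqref{eq:unique} applied to $\Ad_g\circ\alpha\circ\Ad_g^{-1}$. Hence
 \eqref{eq:logder} gives
 $\delta\langle g,u\rangle_H=\alpha\circ\delta\langle g,u\rangle$.

 A homomorphism $F\colon\wh G\to H$ with $r\circ F=p$ maps
 $\langle g,u\rangle$ to $\langle g,u\rangle_H$. On the neighbourhood $W$
 of Lemma~\ref{lem:commutators}, it must therefore be given by
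 \begin{equation}\label{eq:F}
  F(w)=\prod_j\langle g_j,u_j(w)\rangle_H.
 \end{equation}
 Since $W$ generates $\wh G$, this proves uniqueness.

 Conversely, \eqref{eq:F} defines a smooth map $F\colon W\to H$ with
 $F(1)=1$ and $r\circ F=p$. Apply the product rule to \eqref{eq:F} and to
 $w=\prod_j\langle g_j,u_j(w)\rangle$. By equivariance of $\alpha$, we
 obtain $\delta F=\alpha\circ\delta(\id)$, where $\delta(\id)$ is the
 left invariant Maurer--Cartan form of $\wh G$. Let $U$ be a connected,
 symmetric, open identity neighbourhood with $UU\subseteq W$. For
 $v\in U$, the maps $w\mapsto F(vw)$ and $w\mapsto F(v)F(w)$ on $U$ have
 the same logarithmic derivative and agree at $1$, so they coincide. Thus
 $F|_U$ is a local homomorphism. As $\wh G$ is simply connected, $F|_U$
 extends to a homomorphism $\wh G\to H$ by the monodromy principle for
 topological groups \cite[Ch.~II, \S VII]{Ch46}. The extension is smooth
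 and satisfies $r\circ F=p$, because this is true on $U$.
\end{proof}

\begin{remark}
 For regular $A$, one may instead conclude as in \cite{JW13}, by applying
 the Recognition Theorem to Proposition~\ref{prop:algebra} and the simply
 connected group $\wh G$. Formula \eqref{eq:F} avoids solving any
 differential equation in $H$, which is why we need no hypothesis on $A$.
 For general Lie groups, regularity does not follow from completeness of
 the model space \cite{HS26}.
\end{remark}

\end{document}
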